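\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}{Observation}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sH}{\overline{H}}
\newcommand{\Lim}{\operatorname{lim}}
\newcommand{\Rlim}{\operatorname{Rlim}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title{Strong Homology, Derived Limits, and Complete Metric Spaces}
\author{Claude}
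\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in ZFC, the obstructions to the additivity of strong homology on finite-dimensional complete metric spaces of arbitrary weight. Strong homology is additive on those of weight at most $\kappa$ if and only if it has compact supports on them, if and only if the higher derived limits of a single inverse system indexed by $\omega^\kappa$ vanish. For $\kappa\leq 2^{\aleph_0}$ this may be taken to be the integral system $\mathbf{A}_\kappa$ arising from a sum of $\kappa$ Hawaiian earrings. It follows that, for any given $\kappa$, both properties can be forced without large cardinals.
\end{abstract}

\section{Introduction}

Strong homology $\sH_*$ is a strong shape invariant extension of Steenrod homology from compact metric spaces to all spaces \cite{Ma}. On noncompact metric spaces, one would like it to have two further properties:
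\begin{enumerate}
\item \textit{Additivity} \cite{Mil}: the natural maps $\bigoplus_\alpha\sH_p(X_\alpha)\to\sH_p(\coprod_\alpha X_\alpha)$ are isomorphisms.
\item \textit{Compact supports}: the natural maps $\colim_K\sH_p(K)\to\sH_p(X)$, where $K$ ranges over the compact subsets of $X$, are isomorphisms.
\end{enumerate}
The second implies the first, and says that strong homology agrees with Steenrod--Sitnikov homology.

Marde\v{s}i\'c and Prasolov found that additivity for a countable sum of Hawaiian earrings depends on the derived limits $\Lim^n\A$ of an inverse system indexed by $\omega^\omega$, and that it fails under the continuum hypothesis \cite{MP}. The Proper Forcing Axiom gives $\Lim^1\A=0$ \cite{DSV} but, as Bergfalk showed, $\Lim^2\A\neq0$ \cite{Be}. Bergfalk also studied the systems $\A_\kappa$ attached to sums of $\kappa$ earrings. He asked on which spaces strong homology can be additive, and whether on those spaces the groups $\Lim^n\A_\kappa$ account for every failure \cite[Question 2]{Be}; see also \cite[Question 7.9]{Ban1}. Some restriction is needed, since there are nonmetrizable counterexamples in ZFC \cite{Pr, BL2}.

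The locally compact case is now well understood. All the groups $\Lim^n\A$ $(n>0)$ can vanish at once \cite{BL1, BHL}, and in the models where this was shown, strong homology has compact supports on locally compact separable metric spaces \cite{BBM, Ban1}. Bannister then proved in ZFC that both properties hold for the locally compact metric spaces of weight at most $\kappa$ exactly when $\Lim^n\A_\kappa=0$ for all $n>0$ \cite[Theorem 1.1]{Ban2}. That is the closest predecessor of the present work. Local compactness is what connects these results to $\omega^\kappa$: it splits the space into compact pieces, each approximated by a sequence of polyhedra. Without it, even the open partitions of the irrationals are indexed by well-founded trees of all countable ranks.

Our aim is to show that the same systems nevertheless control all finite-dimensional complete metric spaces, whether or not they are locally compact or separable. Write $\A_\kappa[H]$ for $\A_\kappa$ with coefficients in $H$, and $\Z^{(\kappa)}$ for the free abelian group of rank $\kappa$. In section 3 we show that the vanishing of the higher limits of $\A_\kappa$ passes to every coefficient group of size at most $2^{\aleph_0}$; this answers \cite[Question 4.4]{Ban2}. In section 4 we transfer vanishing from $\omega^\kappa$ to the order of well-founded trees on $\kappa$. In section 5 we prove the main theorem: \textit{on the finite-dimensional completely metrizable spaces of weight at most $\kappa$, additivity and compact supports are each equivalent to the vanishing of $\Lim^n\A_\kappa[\Z^{(\kappa)}]$ for all $n>0$, and for $\kappa\leq2^{\aleph_0}$ to that of $\Lim^n\A_\kappa$.} The proof uses both completeness and finite dimension, and we make no claim for spaces lacking either. Section 6 collects some questions.

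Section 2 fixes notation and recalls what we need about derived limits. No forcing is carried out below; the consistency statement is obtained by combining the main theorem with a result of \cite{Ban1}.

\section{Background and Notation}

All groups are abelian and all index sets of inverse systems are directed. The groups $\Lim^n\mathbf{X}$ of a system $\mathbf{X}=(X_\lambda)_{\lambda\in\Lambda}$ are the cohomology groups of the complex
$$K^n(\mathbf{X})=\prod_{\lambda_0\leq\dots\leq\lambda_n}X_{\lambda_0}$$
with the usual alternating differential \cite[\S 11]{Ma}. For a system $(C_\lambda)$ of cochain complexes in nonnegative degrees, $\Rlim_\lambda C_\lambda$ denotes the total complex of the resulting double complex. We write $\simeq$ for quasi-isomorphism, and call a system indexed by $\omega$ a \textit{tower}. We use the following standard facts.

(i) There is a spectral sequence $\Lim^pH^q(C_\lambda)\Rightarrow H^{p+q}\Rlim C_\lambda$. Hence $\Rlim$ preserves quasi-isomorphisms, and if no $C_\lambda$ has cohomology below degree $m$, then neither does $\Rlim C_\lambda$. For towers, the spectral sequence reduces to exact sequences
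\begin{align}\label{e:milnor}
0\to\Lim^1H^{i-1}(C_n)\to H^i\Rlim C_n\to\Lim H^i(C_n)\to0.
\end{align}

(ii) Pulling a system back along an order-preserving map with cofinal image does not change its derived limits \cite{Mit}. In particular, an eventually constant system has no higher derived limits.

(iii) If $\Lambda$ is the union of an increasing directed family of directed subsets $\Lambda_\sigma$, then $K(\mathbf{X})\simeq\Rlim_\sigma K(\mathbf{X}\!\upharpoonright\!\Lambda_\sigma)$. Indeed, in each degree $n$ the system $\sigma\mapsto K^n(\mathbf{X}\!\upharpoonright\!\Lambda_\sigma)$ is a product of eventually constant systems, one for each tuple $\lambda_0\leq\dots\leq\lambda_n$, and derived limits commute with products.

Most of our systems have the following form. Given groups $H_d$ $(d\in D)$ and $T\subseteq D$, let $H(T)=\bigoplus_{d\in T}H_d$. For a $\subseteq$-directed family $\I$ of subsets of $D$, let $K(\I)$ be the complex of the system $(H(T))_{T\in\I}$, whose bonding maps are the projections. For $E\subseteq D$, let $e_E$ be the idempotent endomorphism of $K(\I)$ which sets all coordinates outside $E$ to zero. By (ii):

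\begin{obs}\label{o:trace}
The natural map $K(\{T\cap E\,|\,T\in\I\})\to e_EK(\I)$ is a quasi-isomorphism. If $E$ is contained in a member of $\I$, then $H(E)\simeq e_EK(\I)$.
\end{obs}

Throughout, $\kappa$ is an infinite cardinal. For $f\in\omega^\kappa$ let $I_f=\{(\alpha,i)\,|\,i<f(\alpha)\}$, and for a group $H$ let
$$\A_\kappa[H]=\Big(\bigoplus_{I_f}H\Big)_{f\in\omega^\kappa},$$
with $\omega^\kappa$ ordered coordinatewise. Then $\A_\kappa=\A_\kappa[\Z]$ and $\A=\A_\omega$. We write $H^{(\theta)}$ for the direct sum, and $H^\theta$ for the product, of $\theta$ copies of $H$.

\begin{defin}
$H$ is \emph{$\kappa$-acyclic} if $\Lim^n\A_\kappa[H]=0$ for all $n>0$.
\end{defin}

A subset of $\kappa\times\omega$ has finite intersection with every $I_f$ if and only if it lies in finitely many columns $\{\alpha\}\times\omega$. So $\Lim\A_\kappa[H]=\bigoplus_\kappa H^\omega$, which is an exact functor of $H$. The long exact sequence of derived limits then gives:

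\begin{obs}\label{o:23}
If two terms of a short exact sequence are $\kappa$-acyclic, so is the third. Direct summands of $\kappa$-acyclic groups are $\kappa$-acyclic.
\end{obs}

The next lemma is essentially due to Bannister \cite[Lemma 3.3 and \S 4]{Ban2}. We include the proof since we need it for complexes.

\begin{lem}\label{l:towers}
Let $\nu\geq\kappa$, and suppose that every group of size at most $\nu$ is $\kappa$-acyclic. Let $|B|\leq\kappa$, and for $r\in B$ let $(C_{r,n})_{n<\omega}$ be a tower of complexes in nonnegative degrees whose cohomology groups have size at most $\nu$. Then the natural map
$$\bigoplus_{r\in B}\Rlim_n C_{r,n}\to\Rlim_{f\in\omega^B}\bigoplus_{r\in B}C_{r,f(r)}$$
is a quasi-isomorphism.
\end{lem}

\begin{proof}
By (i) it suffices to treat towers of groups. A tower $(G_n)$ with bonding maps $p$ fits into an exact sequence of towers
$$0\to G_n\to\bigoplus_{i\leq n}G_i\to\bigoplus_{i<n}G_i\to0.$$
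The first map lists the images of an element, the second is $(g_i)\mapsto(g_i-p(g_{i+1}))$, and the last two towers have projections as bonding maps. So we may assume that $C_{r,n}=\bigoplus_{i<n}G_{r,i}$. The system on the right is then, up to reindexing, a summand of $\A_\kappa[\bigoplus_{r,i}G_{r,i}]$. Both sides therefore have cohomology $\bigoplus_r\prod_iG_{r,i}$, concentrated in degree $0$.
\end{proof}

\section{Relating $\Lim^n\A_\kappa$ to $\Lim^n\A_\kappa[H]$}

The argument of section 4 produces large coefficient groups, even when it starts from $\Z$. The following theorem deals with them.

\begin{thm}\label{t:coeff}
Let $\theta\geq1$ be a cardinal. If $\Z^{(\theta)}$ is $\kappa$-acyclic, then so is every group of size at most $(\theta+\aleph_0)^{\aleph_0}$.
\end{thm}

\begin{cor}\label{c:coeff}
If $\Lim^n\A=0$ for all $n>0$, then $\Lim^n\A_\omega[H]=0$ for all $n>0$ and all $H$.
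\end{cor}

\begin{proof}[Proof of Corollary~\ref{c:coeff}]
The coefficients of a cocycle of $\A_\omega[H]$ generate a subgroup of $H$ of size at most $2^{\aleph_0}$. That subgroup is $\omega$-acyclic, by the case $\theta=1$ of the theorem.
\end{proof}

\begin{lem}\label{l:power}
If $H$ is $\kappa$-acyclic, then so is $H^\omega$.
\end{lem}

\begin{proof}
Let $D=\kappa\times\omega\times\omega$, with $H_d=H$ for all $d$. Let $\I$ consist of the sets having finite intersection with each $\{\alpha\}\times\omega\times\omega$. A bijection of $\omega\times\omega$ with $\omega$, together with (ii), shows that $K(\I)\simeq K(\A_\kappa[H])$.

For $f\in\omega^\kappa$ let $\I_f=\{T\in\I\,|\,T\subseteq I_f\times\omega\}$. These families increase with $f$ and have union $\I$. The members of $\I_f$ are the subsets of $I_f\times\omega$ having finite intersection with each $\{x\}\times\omega$. Since $|I_f|\leq\kappa$ and $H$ is $\kappa$-acyclic, the inclusion of the $0$-cocycles
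$$\bigoplus_{I_f}H^\omega\to K(\I_f)$$
is a quasi-isomorphism, and it is natural in $f$. By (i) and (iii), $K(\I)\simeq K(\A_\kappa[H^\omega])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coeff}]
Let $\nu=(\theta+\aleph_0)^{\aleph_0}$, $F=\Z^{(\theta)}$, $P=F^\omega$ and $E=\Z^{(\nu)}$. For any group $B$, let $\widehat B=\Lim B/n!B$. We apply Observation~\ref{o:23} repeatedly.

By Lemma~\ref{l:power}, $P$ and $P^\omega$ are $\kappa$-acyclic. So is $\prod_nP/n!P$, the cokernel of an injective endomorphism of $P^\omega$. So is $\widehat P$, the kernel of the surjective endomorphism $(x_n)\mapsto(x_n-x_{n+1})$ of $\prod_nP/n!P$. So, finally, is $\widehat P/P=(\widehat F/F)^\omega$.

Now $\widehat F/F$ is a rational vector space of size at most $\nu$ which contains $(\widehat\Z/\Z)^{(\theta)}$. Hence $\widehat P/P$ has dimension exactly $\nu$, and every rational vector space of size at most $\nu$ is $\kappa$-acyclic. One such space is $\widehat E/E$.

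If $B$ is torsion-free, then $\widehat B$ is the product over the primes $p$ of the $p$-adic completions of $B$. The $p$-adic completion of $B$ is that of the free group on any lift of a basis of $B/pB$. Since $E/pE$ and $P/pP$ both have dimension $\nu$ for every $p$, we have $\widehat E\cong\widehat P$. Thus $\widehat E$ and $\widehat E/E$ are $\kappa$-acyclic, and so is $E$. Every group of size at most $\nu$ is the quotient of $E$ by a free group of rank at most $\nu$, and the theorem follows.
\end{proof}

\section{Derived limits over well-founded trees}

A \textit{forest} is a partial order $S$ in which the predecessors of each node form a finite chain. Write $S_n$ for its $n$th level, so that $S_0$ is its set of roots, and let $S(t)=\{s\,|\,s\geq t\}$. A \textit{subtree} is a downward closed subset, possibly empty. It is \textit{well-founded} if it has no infinite chain. The well-founded subtrees of $S$ form a directed family $\W(S)$.

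\begin{thm}\label{t:trees}
Let $\nu=\nu^{\aleph_0}\geq\kappa$, and suppose that every group of size at most $\nu$ is $\kappa$-acyclic. Let $S$ be a forest of size at most $\kappa$, and let $H_t$ $(t\in S)$ be groups of size at most $\nu$. Then $H^nK(\W(S))=0$ for all $n>0$.
\end{thm}

These hypotheses are in force for the rest of the section. The trees in $\W(S)$ may have any rank below $\kappa^+$, but we induct only through the ranks below $\omega^2$. We show that the trees of rank below $\omega\cdot k$ give the desired answer in degrees up to $k-2$, and then that in those degrees the remaining trees change nothing. The filtration is analogous to the iteration of uniform covers in \cite{GI}.

For $t\in T\in\W(S)$, let $\rk_T(t)=\sup\{\rk_T(s)+1\,|\,t<s\in T\}$, and let
$$\W_k(S)=\{T\in\W(S)\,|\,\rk_T(t)<\omega\cdot k\text{ for all }t\in T\}.$$
These families are directed, $\W_0(S)=\{\varnothing\}$, and $\W_k(S)$ covers $S$ for $k\geq1$. For $f:S_0\to\omega$, let $S^f$ be the forest obtained by removing the first $f(r)$ levels from $S(r)$, for each root $r$. Let
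$$\W_{k,f}(S)=\{T\in\W(S)\,|\,T\cap S^f\in\W_k(S^f)\}.$$
If $S$ has just one root, we identify $f$ with its value. A root has rank below $\omega\cdot(k+1)$ if and only if, for some $n$, all the nodes above it at level $n$ have rank below $\omega\cdot k$. So $\W_{k+1}(S)$ is the increasing union of the families $\W_{k,f}(S)$, and by (iii),
\begin{align}\label{e:step}
K(\W_{k+1}(S))\simeq\Rlim_fK(\W_{k,f}(S)).
\end{align}
Moreover $(S\backslash S^f)\cup T\in\W_{k,f}(S)$ for every $T\in\W_k(S^f)$. So by Observation~\ref{o:trace},
\begin{align}\label{e:split}
K(\W_{k,f}(S))\simeq H(S\backslash S^f)\oplus K(\W_k(S^f)).
\end{align}

\begin{lem}\label{l:roots}
For every $k<\omega$, the natural map
$$\bigoplus_{r\in S_0}K(\W_k(S(r)))\to K(\W_k(S))$$
is a quasi-isomorphism, and the cohomology groups of these complexes have size at most $\nu$.
\end{lem}

\begin{proof}
We induct on $k$, for all $S$ at once. For $k=0$ the complexes are zero. Assume the lemma for $k$. For each $f$, the map
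\begin{align}\label{e:f}
\bigoplus_{r\in S_0}K(\W_{k,f(r)}(S(r)))\to K(\W_{k,f}(S))
\end{align}
is a quasi-isomorphism: by (\ref{e:split}) and the induction hypothesis, its two sides receive compatible quasi-isomorphisms from
$$H(S\backslash S^f)\oplus\bigoplus_{t\text{ a root of }S^f}K(\W_k(S(t))).$$
This also shows that their cohomology groups have size at most $\nu$. The maps (\ref{e:f}) are natural in $f$. By (\ref{e:step}) and Lemma~\ref{l:towers}, then,
\begin{align*}
\bigoplus_rK(\W_{k+1}(S(r)))&\simeq\bigoplus_r\Rlim_nK(\W_{k,n}(S(r)))\\
&\simeq\Rlim_f\bigoplus_rK(\W_{k,f(r)}(S(r)))\\
&\simeq\Rlim_fK(\W_{k,f}(S))\simeq K(\W_{k+1}(S)),
\end{align*}
compatibly with the natural map. The bound on size follows from the first line, (\ref{e:milnor}), and $\nu^{\aleph_0}=\nu$.
\end{proof}

\begin{defin}
A subset of $S$ is \emph{narrow} if every level of its downward closure is finite. $M(S)$ is the group of elements of $\prod_{t\in S}H_t$ with narrow support.
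\end{defin}

By K\"onig's lemma, a narrow set has finite intersection with every well-founded subtree. So if $\I\subseteq\W(S)$ is directed and covers $S$, then $M(S)$ embeds in the $0$-cocycles of $K(\I)$. Let
$$Q(\I)=K(\I)/M(S).$$
The complexes $Q(\I)$ and $K(\I)$ have the same cohomology in positive degrees. The idempotents $e_E$ preserve $M(S)$, and so act on $Q(\I)$. Write $e_t$ for $e_{S(t)}$.

\begin{lem}\label{l:shift}
For $k\geq1$ and $i\leq k-2$, $H^iQ(\W_k(S))=0$.
\end{lem}

\begin{proof}
Since $M(S)=\bigoplus_{r\in S_0}M(S(r))$, Lemma~\ref{l:roots} gives
\begin{align}\label{e:Qsum}
Q(\W_k(S))\simeq\bigoplus_{r\in S_0}Q(\W_k(S(r)))
\end{align}
for all $k\geq1$. There is nothing to prove for $k=1$. Assume the lemma for $k$. By (\ref{e:Qsum}), it suffices to prove it for $k+1$ when $S$ has one root.

Let $Q_n=Q(\W_{k,n}(S))$. By (\ref{e:step}), $Q(\W_{k+1}(S))\simeq\Rlim_nQ_n$. A narrow set of bounded height is finite, so $M(S)=H(S\backslash S^n)\oplus M(S^n)$. Hence (\ref{e:split}) and (\ref{e:Qsum}) give
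\begin{align}\label{e:Qn}
Q_n\simeq\bigoplus_{t\in S_n}Q(\W_k(S(t))),
\end{align}
the projection onto the summand indexed by $t$ being induced by $e_t$. In particular $H^{i-1}Q_n=0$ for $i\leq k-1$. By (\ref{e:milnor}), it remains only to show that
$$\Lim_nH^iQ_n=0.$$

Let $(q_m)_{m<\omega}$ be an element of this limit, fix $n$, and let $q=q_n$. The set
$$F=\{t\in S\,|\,e_tq\neq0\}$$
is a subtree, because $e_se_t=e_s$ for $s\geq t$. Write $F_m=F\cap S_m$. For every $m$,
\begin{align}\label{e:support}
F_m\text{ is finite and }q=\sum_{t\in F_m}e_tq.
\end{align}
For $m\geq n$ this holds because $q$ is the image of $q_m$, which by (\ref{e:Qn}) is the sum of finitely many $e_tq_m$ with $t\in S_m$, and because the bonding maps commute with the idempotents. The case $m<n$ follows from the case $m=n$.

Let $E_m=S\backslash\bigcup_{t\in F_m}S(t)$. These sets increase and have union $S$, and $e_{E_m}q=0$ by (\ref{e:support}). They have two further properties:
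\begin{enumerate}[(a)]
\item Every $T\in\W(S)$ lies in some $E_m$. For $F$ is narrow, so $T$ misses some $F_m$, and $T$ is downward closed.
\item If $N\cap E_m$ is narrow for every $m$, then $N$ is narrow. For at level $m$, the downward closure of $N$ is contained in the union of $F_m$ with the downward closure of $N\cap E_m$.
\end{enumerate}
Partition $S$ into $D_0=E_0$ and the sets $D_{m+1}=E_{m+1}\backslash E_m$. By (a), $H(T)=\prod_mH(T\cap D_m)$ for every $T\in\W(S)$. By (b), $M(S)=\prod_me_{D_m}M(S)$. It follows that
$$Q_n=\prod_me_{D_m}Q_n$$
as complexes. Cohomology commutes with products and each $e_{D_m}q$ is zero, so $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trees}]
Fix $n>0$ and $k\geq n+2$. Let $L$ be the total complex of the double complex
$$L^{p,q}=\prod_{\substack{T_0\subseteq\dots\subseteq T_p\\ \text{in }\W(S)}}\;\;\prod_{\substack{U_0\subseteq\dots\subseteq U_q\\ \text{in }\W_k(S)}}H(T_0\cap U_0).$$
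Projections define augmentations
$$K(\W(S))\xrightarrow{\;a\;}L\xleftarrow{\;b\;}K(\W_k(S)).$$
For fixed $U\in\W_k(S)$, the system $(H(T\cap U))_{T\in\W(S)}$ is eventually constant with value $H(U)$. So $b$ is a quasi-isomorphism.

The map $a$ is obtained by applying $\Rlim_{T\in\W(S)}$ to the injections $H(T)\to e_TK(\W_k(S))$. Since $T$ is well-founded, $H(T)=e_TM(S)$. So the cokernel of this injection is $e_TQ(\W_k(S))$, which by Lemma~\ref{l:shift} has no cohomology in degrees $\leq k-2$. By (i), $a$ induces isomorphisms in those degrees. Hence
\[H^nK(\W(S))\cong H^nK(\W_k(S))\cong H^nQ(\W_k(S))=0.\qedhere\]
\end{proof}

\section{Strong homology of complete metric spaces}

Let $\C_\kappa$ be the class of completely metrizable spaces of finite covering dimension and weight at most $\kappa$. Additivity on $\C_\kappa$ means additivity for every family whose sum lies in $\C_\kappa$; the dimensions in such a family are bounded.

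\begin{thm}\label{t:main}
For every infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\Lim^n\A_\kappa[\Z^{(\kappa)}]=0$ for all $n>0$.
\item $\sH_*(-;G)$ has compact supports on $\C_\kappa$ whenever $|G|\leq\kappa^{\aleph_0}$.
\item $\sH_*(-;G)$ is additive on $\C_\kappa$ whenever $|G|\leq\kappa^{\aleph_0}$.
\item $\sH_1(-;\Z)$ is additive on $\C_\kappa$.
\end{enumerate}
If $\kappa\leq2^{\aleph_0}$, they are also equivalent to:
\begin{enumerate}[(1)]\setcounter{enumi}{4}
\item $\Lim^n\A_\kappa=0$ for all $n>0$.
\end{enumerate}
If every group is $\kappa$-acyclic, then (2) and (3) hold for all $G$.
\end{thm}

\begin{cor}\label{c:main}
\begin{enumerate}[(a)]
\item Strong homology with arbitrary coefficients is additive on all finite-dimensional completely metrizable spaces if and only if it has compact supports on them, if and only if $\Lim^n\A_\kappa[H]=0$ for all $n>0$, $\kappa$ and $H$.
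\item On finite-dimensional Polish spaces, each of these two properties is equivalent to the vanishing of $\Lim^n\A$ for all $n>0$.
\item For every $\kappa$, conditions (1)--(5) hold after adding sufficiently many Cohen reals.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Part (a) is immediate from the theorem, and (b) follows from it and Corollary~\ref{c:coeff}. By \cite[Theorem 1.2]{Ban1}, adding a suitable number of Cohen reals, at least $\kappa$, forces $\Lim^n\A_\kappa=0$ for all $n>0$. In that extension $\kappa\leq2^{\aleph_0}$, which gives (c).
\end{proof}

Recall that $\sH_p(X;G)$ is the $p$th homology group of $\holim_\lambda(C_*(X_\lambda)\otimes G)$, where $X\to(X_\lambda)$ is any ANR-resolution and $C_*$ denotes singular chains \cite[\S\S 17--19]{Ma}. We first put this in a form which allows us to compute with sheaves.

Let $\D$ be the bounded derived $\infty$-category of abelian groups. The $\infty$-category $\Pro(\D)$ is stable. By the Yoneda lemma, sending $P=(P_\lambda)$ to the functor $M\mapsto\colim_\lambda\operatorname{RHom}(P_\lambda,M)$ which it \textit{corepresents} is an exact, fully faithful embedding of $\Pro(\D)^{op}$ into the exact functors from $\D$ to spectra (see \cite[\S 5.3]{HTT} and \cite[\S\S 1.1, 1.4]{HA}). Let
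$$h_p(P;G)=H_p\holim_\lambda(P_\lambda\otimes^LG).$$
These groups take cofiber sequences to long exact sequences. If $P$ is a system of free groups, then $h_p(P;G)=\Lim^{-p}(P_\lambda\otimes G)$. The following is a reformulation of standard facts.

\begin{lem}\label{l:pro}
For finite-dimensional metrizable $X$, the sheaf cohomology functor $M\mapsto R\Gamma(X;M)$ is corepresented by an object $C(X)$ of $\Pro(\D)$, and $\sH_p(X;G)\cong h_p(C(X);G)$ naturally in $X$.
\end{lem}

\begin{proof}
Let $\dim X\leq d$, and take an ANR-resolution $X\to(X_\lambda)$. Each map $X\to X_\lambda$ factors up to homotopy through a polyhedron of dimension at most $d$. Since resolutions are homotopy expansions \cite[\S 7]{Ma}, the same holds for some bonding map $X_\mu\to X_\lambda$. So $(\tau_{>d}C_*(X_\lambda))$ is a zero pro-object, and $C(X)=(\tau_{\leq d}C_*(X_\lambda))$ may replace $(C_*(X_\lambda))$ in the definition of strong homology.

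This object corepresents $\colim_\lambda R\Gamma(X_\lambda;-)$. For a group $M$, the cohomology of this colimit is the \v{C}ech cohomology of $X$, which is its sheaf cohomology because $X$ is paracompact. So the natural map to $R\Gamma(X;M)$ is an equivalence for groups, and hence for all $M\in\D$. Naturality follows by taking resolutions of maps.
\end{proof}

In the next two lemmas we assume that $\nu=\nu^{\aleph_0}\geq\kappa$, that every group of size at most $\nu$ is $\kappa$-acyclic, and that $|G|\leq\nu$.

\begin{lem}\label{l:zero}
If $Y\in\C_\kappa$ and $\dim Y=0$, then $\sH_p(Y;G)=0$ for $p\neq0$, and $\sH_*(Y;G)$ has compact supports.
\end{lem}

\begin{proof}
Using a refining sequence of open partitions whose meshes tend to $0$ in a complete metric, identify $Y$ with the space $[S]$ of branches of a tree $S\subseteq\kappa^{<\omega}$ without maximal nodes. Write $[t]$ for the set of branches through $t$. For $T\in\W(S)$, let $L_T$ be the set of minimal nodes of $S\backslash T$. The sets $[t]$ with $t\in L_T$ partition $Y$, and larger trees give finer partitions. Every open cover is refined by such a partition: let $T$ consist of those $t$ for which $[t]$ lies in no member of the cover. It follows that $Y$ has no higher sheaf cohomology, and that $C(Y)=(\Z^{(L_T)})_{T\in\W(S)}$. Thus
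$$\sH_p(Y;G)=\Lim^{-p}(G^{(L_T)})_{T\in\W(S)},$$
where the bonding maps sum over the pieces of a refinement.

For each $t\in S$ choose an immediate successor $t^*$. Let $R_t$ be the set of its other immediate successors, and let $H_t=G^{(R_t)}$. For $\mu\in G^{(L_T)}$ and $s\in T$, let $\mu(s)$ be the sum of the values of $\mu$ at the nodes above $s$. The maps
$$G^{(L_T)}\to G\oplus H(T),\qquad\mu\mapsto\big(\mu(\varnothing),(\mu\!\upharpoonright\!R_t)_{t\in T}\big)$$
commute with the bonding maps. They are injective, since the omitted values $\mu(t^*)$ can be recovered by induction on the height of $t$. To see that they are surjective, for $s\in T\cup L_T$ let $\ell(s)$ be the term of the sequence $s,s^*,s^{**},\dots$ which lies in $L_T$. Then $g\cdot\ell(\varnothing)$ maps to $(g,0)$. For $t\in T$ and $s\in R_t$, the element $g\cdot\ell(s)-g\cdot\ell(t^*)$ maps to $g$ in coordinate $s$ and to $0$ elsewhere. Theorem~\ref{t:trees} now gives $\sH_p(Y;G)=0$ for $p\neq0$, and the same holds for the compact subsets of $Y$.

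It remains to consider degree $0$. An element $\mu$ of $\sH_0(Y;G)$ is determined by its values $\mu(s)$, $s\in S$. We claim that $\{s\,|\,\mu(s)\neq0\}$ is narrow. If not, then infinitely many nodes of some one level have an extension $s$ with $\mu(s)\neq0$. Choose one extension for each. The proper predecessors of the chosen nodes form a well-founded tree $T$, and all the chosen nodes lie in $L_T$. This is impossible, since elements of $G^{(L_T)}$ have finite support.

The downward closure $F$ of $\{s\,|\,\mu(s)\neq0\}$ therefore has finite levels. It has no maximal nodes, since $\mu(s)$ is the sum of the values at the immediate successors of $s$. So $[F]$ is compact, and $\mu\!\upharpoonright\!F$ defines an element of $\sH_0([F];G)$ mapping to $\mu$. Finally, $\sH_0(K;G)\to\sH_0(Y;G)$ is injective for every compact $K$, because the value of an element on $[s]\cap K$ is the value of its image on $[s]$.
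\end{proof}

\begin{lem}\label{l:finite}
If $X\in\C_\kappa$, then $\sH_*(X;G)$ has compact supports.
\end{lem}

\begin{proof}
Let $\dim X=d\geq0$. By Morita's theorem (\cite{Mo}; see \cite[\S 4.3]{En1}), there is a closed continuous surjection $\pi:Y\to X$, with $Y$ a subspace of $\kappa^\omega$, whose fibers have at most $d+1$ points. Since $\pi$ is perfect and $X$ is \v{C}ech-complete, $Y$ is \v{C}ech-complete \cite[\S 3.9]{En2}, and hence completely metrizable. Order $Y$ lexicographically; the relation $\leq$ is closed in $Y^2$. Let
\begin{align*}
Y_j&=\{(y_0,\dots,y_j)\,|\,y_0\leq\dots\leq y_j\text{ and }\pi(y_0)=\dots=\pi(y_j)\},\\
Y_j'&=\{(y_0,\dots,y_j)\in Y_j\,|\,y_i=y_{i+1}\text{ for some }i<j\}.
\end{align*}
These are closed subspaces of $Y^{j+1}$. So each is empty or a zero-dimensional member of $\C_\kappa$, and maps to $X$ by a closed map with finite fibers. For closed $Z\subseteq X$, write $Y_j|Z$ and $Y_j'|Z$ for the preimages of $Z$.

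For a group $M$, let $N^j(Z;M)$ be the group of locally constant functions $Y_j|Z\to M$ which vanish on $Y_j'|Z$. Under the alternating sum of the maps induced by deleting a coordinate, these groups form a complex $N^\bullet(Z;M)$. It is zero above degree $d$, since there $Y_j=Y_j'$. We claim that
\begin{align}\label{e:res}
R\Gamma(Z;M)\simeq N^\bullet(Z;M),
\end{align}
naturally in $Z$ and $M$.

Locally constant functions on closed subsets of a metrizable space of covering dimension zero extend to the whole space. So $N^j(Z;M)$ is the group of sections of a sheaf $\mathcal{N}^j$ on $Z$, the kernel of a surjection between the direct images of the constant sheaves $M$ on $Y_j|Z$ and $Y_j'|Z$. Direct image under a closed map of metrizable spaces with finite fibers is exact, and its stalks are the sums of the stalks over the fibers. Hence these two direct images have no higher cohomology. The surjection is onto on global sections, so $\mathcal{N}^j$ has none either. Lastly, the stalk of $\mathcal{N}^\bullet$ at $x$ is the simplicial cochain complex of the simplex with vertex set $\pi^{-1}(x)$. So $\mathcal{N}^\bullet$ is an acyclic resolution of $M$, compatible with restriction to smaller $Z$. This proves (\ref{e:res}), which extends termwise to all $M\in\D$.

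Call a functor $P$ from the closed subsets of $X$ to $\Pro(\D)$ \textit{compactly supported} if
$$\colim_{K\text{ compact}}h_p(P(K);G)\to h_p(P(X);G)$$
is an isomorphism for all $p$. Directed colimits are exact, so this property is preserved by shifts, cofibers and extensions. The sets $Y_j|K$ are compact, and cofinal among the compact subsets of $Y_j$; likewise for $Y_j'$. By Lemma~\ref{l:zero}, the functors $Z\mapsto C(Y_j|Z)$ and $Z\mapsto C(Y_j'|Z)$ are compactly supported. So is
$$P_j(Z)=\operatorname{cofib}\big(C(Y_j'|Z)\to C(Y_j|Z)\big),$$
which corepresents $N^j(Z;-)$.

Now filter $N^\bullet(Z;-)$ by degree. By (\ref{e:res}) and the Yoneda lemma, $C(Z)$ acquires a finite filtration, natural in $Z$, whose successive cofibers are the shifts $P_j(Z)[j]$ for $0\leq j\leq d$. So $Z\mapsto C(Z)$ is compactly supported, and Lemma~\ref{l:pro} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
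Assume (1). By Theorem~\ref{t:coeff}, every group of size at most $\nu=\kappa^{\aleph_0}$ is $\kappa$-acyclic, so Lemma~\ref{l:finite} gives (2). If every group is $\kappa$-acyclic, we may take $\nu$ as large as we like, and obtain (2) for all $G$.

Strong homology is finitely additive, and a compact subset of a sum meets only finitely many summands. So (2) implies (3), for each $G$ separately. Clearly (3) implies (4).

Assume (4). Let $J=\{\infty\}\cup(\omega\times\kappa)$, where the points of $\omega\times\kappa$ are isolated and the complements of the sets $m\times\kappa$ form a neighborhood base at $\infty$. Let $Y$ be the sum of $\kappa$ copies of $J$. Both spaces are zero-dimensional members of $\C_\kappa$. Every open cover of $J$ is refined, for some $m$, by the partition into the points of $m\times\kappa$ and one remaining set. Taking as coordinates the total sum and the values at those points, we get
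$$C(J)=\Z\oplus\big((\Z^{(\kappa)})^m\big)_{m<\omega}\qquad\text{and}\qquad C(Y)=\Z^{(\kappa)}\oplus\A_\kappa[\Z^{(\kappa)}].$$
So for $n>0$ we have $\sH_{-n}(J;\Z)=0$ and $\sH_{-n}(Y;\Z)=\Lim^n\A_\kappa[\Z^{(\kappa)}]$.

Let $\mathbb{S}$ be the $(n+1)$-sphere. For any zero-dimensional $Z\in\C_\kappa$, the K\"unneth formula for sheaf cohomology gives $C(Z\times\mathbb{S})\simeq C(Z)\oplus C(Z)[n+1]$, and hence $\sH_1(Z\times\mathbb{S};\Z)\cong\sH_{-n}(Z;\Z)$. By (4),
$$\Lim^n\A_\kappa[\Z^{(\kappa)}]\cong\sH_1(Y\times\mathbb{S};\Z)\cong\bigoplus_\kappa\sH_1(J\times\mathbb{S};\Z)=0.$$
This is (1).

Finally, (1) implies (5) because $\Z$ is a summand of $\Z^{(\kappa)}$. If $\kappa\leq2^{\aleph_0}$, the converse is the case $\theta=1$ of Theorem~\ref{t:coeff}.
\end{proof}

\section{Open Problems}

Our arguments leave the following unsettled.

\begin{enumerate}
\item \textit{If $\Lim^n\A_\kappa=0$ for all $n>0$ and all $\kappa$, is every group $\kappa$-acyclic for every $\kappa$?}

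Theorem~\ref{t:coeff} gives this for groups of size at most $2^{\aleph_0}$. A positive answer would remove the coefficients $H$ from Corollary~\ref{c:main}(a).

\item \textit{Can strong homology have compact supports on the finite-dimensional absolutely Borel metrizable spaces of all weights?}

For a subspace $Y$ of $[S]$, the role of $\W(S)$ is played by the subtrees having no branch in $Y$. These need not be well-founded, and our uses of K\"onig's lemma break down.

\item \textit{Suppose that every group is $\kappa$-acyclic for every $\kappa$. Is the strong homology of every complete metric space, of whatever dimension, the colimit of that of its closed separable subspaces?}

In infinite dimensions the filtration in Lemma~\ref{l:finite} is no longer finite.

\item \textit{Is the vanishing of $\Lim^n\A$ for all $n>0$ preserved by adding random reals?}
\end{enumerate}

\begin{thebibliography}{99}

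\bibitem{Ban1} N. Bannister, \emph{Additivity of derived limits in the Cohen model}, arXiv:2302.07222.

\bibitem{Ban2} N. Bannister, \emph{All you need is $\mathbf{A}_\kappa$}, arXiv:2506.14185.

\bibitem{BBM} N. Bannister, J. Bergfalk and J. T. Moore, \emph{On the additivity of strong homology for locally compact separable metric spaces}, Israel J. Math. 255 (2023), 349--381.

\bibitem{Be} J. Bergfalk, \emph{Strong homology, derived limits, and set theory}, Fund. Math. 236 (2017), 71--82.

\bibitem{BHL} J. Bergfalk, M. Hru\v{s}\'ak and C. Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits without large cardinals}, J. Math. Log. 23 (2023); arXiv:2102.06699.

\bibitem{BL1} J. Bergfalk and C. Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits}, Forum Math. Pi 9 (2021), e4.

\bibitem{BL2} J. Bergfalk and C. Lambie-Hanson, \emph{Infinitary combinatorics in condensed mathematics and strong homology}, Selecta Math. (N.S.) 31 (2025), Paper No. 107.

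\bibitem{DSV} A. Dow, P. Simon and J. E. Vaughan, \emph{Strong homology and the proper forcing axiom}, Proc. Amer. Math. Soc. 106 (1989), 821--828.

\bibitem{En1} R. Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam, 1978.

\bibitem{En2} R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{GI} S. Ginsburg and J. R. Isbell, \emph{Some operators on uniform spaces}, Trans. Amer. Math. Soc. 93 (1959), 145--168.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Ma} S. Marde\v{s}i\'c, \emph{Strong Shape and Homology}, Springer, Berlin, 2000.

\bibitem{MP} S. Marde\v{s}i\'c and A. V. Prasolov, \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. 307 (1988), 725--744.

\bibitem{Mil} J. Milnor, \emph{On axiomatic homology theory}, Pacific J. Math. 12 (1962), 337--341.

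\bibitem{Mit} B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. 25 (1973), 233--238.

\bibitem{Mo} K. Morita, \emph{A condition for the metrizability of topological spaces and for $n$-dimensionality}, Sci. Rep. Tokyo Kyoiku Daigaku Sect. A 5 (1955), 33--36.

\bibitem{Pr} A. V. Prasolov, \emph{Non-additivity of strong homology}, Topology Appl. 153 (2005), 493--527.

\end{thebibliography}

\end{document}
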